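# A one-page proof of the lower bound for oblivious data structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacob, Larsen and Nielsen proved a logarithmic cell-probe lower bound for oblivious stacks, queues, deques, priority queues and search trees. We prove their theorem with one union bound and one telescoping sum. The proof needs no error reduction, encoding protocol, entropy or information-transfer tree. It works directly with failure probability 1/3 and distinguishing advantage 1/4, which also closes a gap in the original argument. A short variation gives the bound when the adversary cannot see the boundaries between operations.

## 1. The theorem

We use the oblivious cell-probe model of [LN18, JLN19]. Logarithms are to base 2.

A data structure has a server memory of at most $2^w$ cells of $w$ bits, a client memory of $m\ge1$ bits, and a read-only random string $R$. Operations arrive one at a time and are served by *probing* (reading or writing) cells. Every action is an arbitrary function of the current operation, $R$, the client memory, and the contents read so far during that operation. The *trace* lists the addresses probed by each operation. We assume:

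- **Correctness.** In every sequence of operations, each query is answered correctly with probability at least $2/3$.
- **Obliviousness.** For any two sequences of equal length and any deterministic polynomial-time test, the probabilities that the test accepts their traces differ by at most $1/4$.

As in [JLN19], a test may depend on a few fixed integers, such as a time interval and a threshold. The structure can hold $n$ items, each with an $r$-bit value, where $r\ge1$. In a priority queue or search tree, items also carry keys, and we use only the keys $1,\dots,n$.

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $Q=\min\{n,\ nr/m\}$. On every sequence of $n$ operations, an oblivious stack, queue, deque, priority queue or search tree makes in expectation at least*

$$c\,\frac{nr}{w}\,(\lg Q-14)$$

*probes. Its expected amortized cost is therefore $\Omega((r/w)\lg Q)$.*

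This is the main theorem of [JLN19], where the logarithm is written $\lg(nr/m)$. The two logarithms are equal when $r\le m$, and within a constant factor whenever $r/m\le n^{O(1)}$. The original proof presupposes $r/m\le n$, since it uses depths up to $\frac12\lg(nr/m)$ in a tree of depth $\lg n$. For superpolynomial $r/m$, the bound with $\lg(nr/m)$ is false for all five structures (see the appendix). So the minimum in $Q$ is necessary.

## 2. Previous proofs and what is new

**Previous proofs.** Larsen and Nielsen [LN18] proved the bound for arrays by adapting the information-transfer method of Pătraşcu and Demaine [PD06]. Jacob, Larsen and Nielsen [JLN19] extended it to the five structures above. Theirs is the simplest proof of the full theorem that I know. It has four steps.

1. Reduce the failure probability to $1/32$ by a majority vote over independent copies.
2. Build a binary tree over time, and assign each probe to the lowest common ancestor of its operation and the previous operation to probe that cell.
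3. For each node, turn a structure with few assigned probes into a lossless code for random data. The encoder has two modes, and transmits the positions and corrections of wrong answers. An analysis of the code length contradicts Shannon's source coding theorem.
4. Use obliviousness to transfer the bound for each node to one fixed sequence.

Hubáček, Koucký, Král and Slívová [HKKS19] allow hidden operation boundaries, using dense partitions of access graphs and a compression protocol. They write their proof for error-free arrays with $r=w$. They note that it extends to the other structures and, with error-correcting codes, to a small constant error. Other work treats several servers [LSY20], differential privacy [PY23], and stronger bounds for arrays when $w\gg r$ [KL21].

**What is new.** The contribution is the proof in Section 3.

- *We never recover the data.* We count the answer strings, right or wrong, that the structure can produce when two adjacent time intervals share few cells. A random string is far from all of them. This replaces step 3.
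- *Step 1 disappears*, because the count tolerates error $1/3$ as it stands.
- *Step 2 becomes the identity* $|S|+|T|-|S\cup T|=|S\cap T|$. We never follow an individual probe or ask when a cell was last used.

Removing step 1 also repairs the argument, because repetition does not preserve advantage $1/4$. If one copy reveals its operations with probability $1/4$, then $t$ copies do so with probability $1-(3/4)^t$. As written, the original proof therefore needs a smaller error or a smaller advantage than its theorem allows.

**What is inherited.** Step 4 is retained from [LN18, JLN19], as is the plan of forcing adjacent intervals to share cells at every scale. Such overlap arguments go back to work on Turing machines [CA69, PF79]. The periodic input is that of [HKKS19], and the union bound is the usual sphere-covering argument of coding theory.

Apart from Markov's inequality, the only outside fact we use is Hoeffding's bound for fair coins [Hoe63]. For uniform $X\in\{0,1\}^N$, a fixed $a\in\{0,1\}^N$ and $\varepsilon>0$, the Hamming distance $d$ satisfies

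$$\Pr\big[d(X,a)\le(\tfrac12-\varepsilon)N\big]\le e^{-2\varepsilon^2N}.\tag{1}$$

## 3. The proof

We use two operations, *put* and *get*. For a stack or deque they are push and pop at one end. For a queue they are enqueue and dequeue. For a priority queue or search tree, the $j$-th put inserts a value with key $j$, and the $j$-th get is an extract-min or a search for key $j$, respectively.

Let $Z_k$ consist of the first $n$ operations of

$$k\text{ puts},\quad k\text{ gets},\quad k\text{ puts},\quad k\text{ gets},\quad\dots$$

with independent uniform $r$-bit values.

At *scale* $k$, cut any sequence of $n$ operations into consecutive *blocks* of $k$ operations, the last possibly shorter. For $i\le\lfloor n/(2k)\rfloor$, blocks $2i-1$ and $2i$ form *round* $i$. A cell is *shared* in a round if both of its blocks probe it. The round is **heavy** if it has more than $kr/(2500w)$ shared cells.

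**Lemma 2.** *If $kr\ge2500m$, then each round of $Z_k$ at scale $k$ is heavy with probability at least $0.27$.*

*Proof.* Put $N=kr$ and $u=N/2500$, so $u\ge m\ge1$. Let $X\in\{0,1\}^N$ be the concatenation of the correct answers to the round's gets. It consists of the values put in this round, in a fixed order, so it is uniform. Let $Y$ be the concatenation of the actual answers, reading a malformed answer as $0^r$. Each bit of $Y$ is wrong with probability at most $1/3$. By Markov's inequality,

$$\Pr[d(X,Y)>0.46N]\le\frac{1/3}{0.46}<0.725.\tag{2}$$

Now fix $R$ and the values put before the round. This fixes the server memory $M$ at the start of the round and leaves $X$ uniform. Let $L$ be the set of all answer strings obtainable as follows:

> Make $\lfloor u/w\rfloor$ arbitrary writes to $M$, set the client memory arbitrarily, and run the round's gets.

The set $L$ does not depend on $X$. A write is specified by an address and a content, so

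$$|L|\le(2^{2w})^{\lfloor u/w\rfloor}\cdot2^m\le8^u.$$

*If the round is not heavy, then $Y\in L$.* Indeed, give the shared cells and the client memory the contents they have after the puts, and let any spare writes change nothing. Each cell probed by the real gets is either shared or untouched by the puts, so it now has its real content. The gets therefore run exactly as in the real execution.

By (1) with $\varepsilon=0.04$, each string in $L$ is within distance $0.46N$ of $X$ with probability at most $e^{-8u}$. A union bound gives

$$\Pr[\text{not heavy and }d(X,Y)\le0.46N]\le(8e^{-8})^u<0.003.\tag{3}$$

This holds for every choice of what we fixed, so it holds unconditionally. By (2) and (3), the round is heavy with probability at least $1-0.725-0.003>0.27$. ∎

**Proof of Theorem 1.** Fix any sequence $y$ of $n$ operations. Call a scale $k$ *good* if

$$\max\{1,\ 2500m/r\}\le k\le n/2.$$

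Whether a given round is heavy is a polynomial-time test on the trace. Apply obliviousness to $y$ and each outcome of $Z_k$, and average. By Lemma 2, each round of $y$ at a good scale is heavy with probability at least $0.27-0.25=0.02$.

Run $y$. Let $S_1,S_2,\dots$ be the sets of cells probed by its blocks at scale $k$, taken to be empty past the end, and put

$$D_k=|S_1|+|S_2|+\cdots.$$

Doubling $k$ merges the blocks in pairs, so

$$D_k-D_{2k}=|S_1\cap S_2|+|S_3\cap S_4|+\cdots\ \ge\ 0.$$

For good $k$ it follows that

$$\mathbb E[D_k-D_{2k}]\ \ge\ \Big\lfloor\frac n{2k}\Big\rfloor\cdot0.02\cdot\frac{kr}{2500w}\ \ge\ \frac{nr}{500000\,w}.$$

The endpoints of the good range have ratio at least $Q/5000$, so at least $\lg Q-14$ powers of two are good. The total number of probes is at least $D_1$, and telescoping gives

$$\mathbb E[D_1]\ \ge\sum_{k=1,2,4,\dots}\mathbb E[D_k-D_{2k}]\ \ge\ \frac{nr}{500000\,w}\,(\lg Q-14).\qquad∎$$

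## 4. Two remarks on conventions

**Running time of the test.** Our test, like that of [JLN19], is polynomial in the length of the trace. To make it polynomial in $n,w,r$ on all traces, let it also accept as soon as it has seen more than $200n^2r$ probes. This cannot lower its acceptance probability on $Z_k$. We may assume that $y$ costs at most $n^2r$ probes in expectation, since otherwise the theorem holds already. By Markov's inequality, the change then adds at most $0.005$ to the acceptance probability on $y$. So $0.02$ becomes $0.015$, and $c=10^{-6}$ works.

**Keys.** If keys must be counted within the $r$ bits of an item and $r\ge2\lceil\lg n\rceil$, use the leading $\lceil\lg n\rceil$ bits for the key and the rest for the value. Only the constants change.

## 5. Hidden operation boundaries

This section is not needed for Theorem 1. It shows that the same telescoping gives the strengthening of [HKKS19], here with error $1/3$ and general $r,w,m$. We simply maximize over the positions of the cuts. The observation that few cuts spoil few rounds is from [HKKS19, Claim 3.3].

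**Theorem 3.** *The amortized bound $\Omega((r/w)\lg Q)$ holds even if tests see only the concatenated list of probed addresses.*

*Proof.* Cut the address list into $j$ consecutive, possibly empty pieces, and add up the numbers of distinct addresses in the pieces. Let $G_j$ be the maximum of this sum over all such cuttings. It is nondecreasing in $j$, is at most the number of probes, and can be computed in polynomial time by dynamic programming.

Let $j\le Q/(2\cdot10^6)$ be a power of two, and put $k=\lfloor n/(400j)\rfloor$. Then $k\ge n/(800j)\ge2500m/r$, and $Z_k$ has at least $200j$ rounds. By Lemma 2, the expected fraction of heavy rounds is at least $0.27$. Hence with probability at least $0.26$ this fraction is at least $0.01$, and so at least $2j$ rounds are heavy.

In that event, take a cutting that attains $G_j$. Its $j-1$ cuts split at most $j-1$ rounds, so we can choose $j$ heavy rounds that are not split. Cut each of them between its puts and its gets. Each new cut increases the sum by at least the number of shared cells in that round. Thus

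$$G_{2j}-G_j\ \ge\ j\cdot\frac{kr}{2500w}\ \ge\ \frac{nr}{2\cdot10^6\,w}.$$

With $j$ and the threshold fixed, this inequality is a polynomial-time test. It therefore holds on any sequence $y$ of $n$ operations with probability at least $0.01$, or $0.005$ with the cutoff of Section 4. Take expectations and telescope over $j$, which has at least $\lg Q-21$ admissible values. ∎

## Appendix. Why the logarithm is capped at $\lg n$

Suppose that keys have $O(\lg n)$ bits, that $r\ge\max\{w,\ n\lg n\}$, and that $w\ge2\lg(nr)$, so that there are enough addresses. We serve $n$ operations of any of the five structures with $O((r/w)\lg n)$ amortized probes. The construction is a form of the hierarchical ORAM of [GO96]. It uses the fact that, in this model, an operation may use everything it has read.

**Layout.** A *slot* consists of $\lceil r/w\rceil$ cells. Level $i$ holds at most $2^i$ values, padded with numbered dummies to $2^{i+1}$ slots and randomly permuted. After $t$ operations, the levels present correspond to the 1-bits of $t$. A directory on the server records $t$, the keys and order of the items, the locations of all values and dummies, and which slots have been read. It has $O(n\lg n)$ bits, so it fits in $O(1)$ slots.

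**Operation number $t$.**

1. Read the directory.
2. In each level present, read one slot: the requested value if it is there, and otherwise the next unread dummy.
3. Let $2^i$ be the largest power of two dividing $t$. Scan and discard all levels below $i$. Write their unread values, together with the value just inserted or retrieved (if any), into a freshly permuted level $i$.
4. Rewrite the directory.

After the $n$-th operation, the structure may switch to scanning its whole storage on every operation.

**Analysis.** Level $i$ lasts for $2^i$ operations, so its dummies suffice. The slots read from it in step 2 are a uniform sample without replacement, whatever the operations are. All other probes depend only on $t$. The structure is therefore correct and oblivious.

Each level costs $O(1)$ amortized slot accesses per operation, for a total of $O((r/w)\lg n)$ probes. When $r/m=n^{\omega(1)}$, this is $o((r/w)\lg(nr/m))$.
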